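\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CN}{\mathrm{CN}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fus}{\circledast}
\newcommand{\bx}{\boxtimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Discs, saddles, and dualizable conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartels, Douglas, and Henriques that a conformal net is dualizable exactly when it is a finite direct sum of irreducible nets of finite $\mu$-index. The required adjunctions come from one application of Frobenius reciprocity to the vacuum sector. The converse comes from two applications of the Pimsner--Popa inequality and holds with no assumption on the center of the net. No structure theory for the representations of nets or defects is used.
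\end{abstract}

\maketitle

The cobordism hypothesis turns the construction of a local topological field theory into a finiteness question about one object of a higher category~\cite{lurie}. In 2009, Bartels, Douglas, and Henriques proposed conformal nets as the objects of a target for 3-dimensional theories, and announced that the relevant finiteness condition is that of the $\mu$-index~\cite{bdh}. They built the target tricategory in~\cite{I,III,IV} and proved the dualizability theorem in~\cite{V}, by way of a Peter--Weyl theorem for defects. In this paper we show that the classification can be read off from the vacuum sector alone.

\section*{Overview and statement of results}

\subsection*{The classification}
A conformal net is \emph{finite} if it is a finite direct sum of irreducible nets of finite $\mu$-index. We prove the following result, which is \cite[Theorem~2]{bdh}.

\begin{theorem}\label{thm-main}
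A conformal net is dualizable if and only if it is finite.
\end{theorem}

Here dualizable means fully dualizable. Every net $\cN$ has a dual $\cN^\op$, with explicit evaluation and coevaluation defects. The issue is whether these defects have adjoints whose units and counits are dualizable sectors. As observed in~\cite{V}, this condition makes sense for all nets, although the tricategory $\CN$ has been constructed only for a restricted class. For a finite net we produce two-sided adjoints (Theorem~\ref{thm-if}). In the converse we allow an arbitrary net, and assume only one adjoint of the evaluation (Theorem~\ref{thm-onlyif}).

\begin{corollary}\label{cor-tft}
Assume, as in \cite{bdh,V}, that the cobordism hypothesis applies to $\CN$. Then each finite net is the value on a point of a framed 3-dimensional local field theory.
\end{corollary}

\subsection*{The argument and earlier work}
The unit and counit for the evaluation defect are a saddle and a disc. Each is the vacuum sector of a circle. Dualizability of the saddle is the definition of finite $\mu$-index. Two things then need proof: that the disc is a normal module over the algebra obtained by fusing two arcs into a circle, and that filling the hole of an annulus with this disc returns the vacuum sector.

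The proof in~\cite{V}, the only complete one we know, settles these points within a theory of arbitrary finite defects. It uses a finite-index theorem for the vacuum sector of a defect~\cite{III}, decomposes the annulus of a defect as a sum over all its irreducible sectors, extends defects to general bicolored 1-manifolds, and then constructs the adjunctions. The decomposition generalizes a theorem of Kawahigashi, Longo, and M\"uger for nets (\cite[Theorem~9]{klm}; see also \cite[Theorem~3.23]{I}).

We use none of these results, not even for nets. Both points depend only on the vacuum-isotypic part of the annulus, and Lemma~\ref{lem-mult} finds that part in a few lines while leaving its complement unknown. We also avoid computing the zigzag composites exactly. It is enough that they be invertible, and their invertibility is Haag duality.

For the converse, \cite{V} assumes that the net is a finite sum of irreducible nets, and compares the unknown saddle with the vacuum sector by proving that it is invertible as a bimodule for another subdivision of the circle. We need only that the saddle is nonzero, because the two-interval inclusion then occurs as an intermediate subfactor. The same inequality that controls this subfactor, applied to the disc, bounds the dimension of the center.

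Several ingredients are borrowed. The evaluation defect, its adjoint, and the Hilbert spaces of the unit and counit are those of~\cite{bdh}. Obtaining the action on a disc from the action on an annulus is an idea from~\cite{V}, and computing multiplicities in the annulus by duality goes back to~\cite{klm,I}. The passage to an intermediate subfactor appears in \cite[\S7]{index}, and the use of inner covariance to move intervals in \cite[Lemma~1.9]{I}. Testing dualizability on a short list of units and counits is familiar from tensor categories~\cite{dss,bjss}. The longer argument of~\cite{V} also gives adjoints for all finite defects, a separate statement that we neither need nor reprove.

\subsection*{Background and synopsis}
The tricategory $\CN$ of~\cite{III,IV} is the setting in which Theorem~\ref{thm-main} is stated, and we do not reconstruct it. Its axioms enter only in formal statements about duals and adjoints, such as Lemma~\ref{lem-formal}. Our computations use just the definitions of its compositions. In particular, none of them invokes the isomorphism $L^2(\cD\fus\cE)\cong L^2(\cD)\bx L^2(\cE)$. Beyond basic properties of Connes fusion, the analytic inputs are the existence of the vacuum sector and the standard characterization of finite index. They are stated below as (V) and (F).

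The first section proves two lemmas on bimodules, applies one of them to the annulus, and describes the defects attached to 1-dimensional bordisms. The second section proves the two halves of Theorem~\ref{thm-main}.

\section{Bimodules and conformal nets}

\subsection*{Bimodules}
Algebras are von Neumann algebras, their tensor products are spatial, and modules are Hilbert spaces with normal actions. The Connes fusion $X\bx_AY$ is a completion of $\Hom_A(L^2A,X)\otimes Y$. For a right $A$-module $X_1$, a right $B$-module $X_2$, and a left $A\otimes B$-module $Y$, the map $\phi_1\otimes(\phi_2\otimes y)\mapsto(\phi_1\otimes\phi_2)\otimes y$ defines a unitary
\begin{equation}\label{eq-fubini}
X_1\bx_A(X_2\bx_BY)\;\cong\;(X_1\otimes X_2)\bx_{A\otimes B}Y .
\end{equation}
It is natural in all three modules, and so respects any further commuting actions. We also use its mirror image.

An $A$-$B$-bimodule $H$ is \emph{dualizable} if it has an adjoint with respect to Connes fusion. Taking Hilbert space adjoints of the unit and counit shows that such an adjoint is two-sided. The bimodule is invertible if and only if the two actions are faithful and are each other's commutants, and the inverse is then the conjugate bimodule $\overline H$. We quote one fact from index theory (\cite{pp}; in this form, \cite[Corollary~6.12 and \S7]{index}).
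\begin{itemize}
\item[(F)] A nonzero bimodule ${}_AH_B$ between factors is dualizable, that is, has finite statistical dimension, if and only if there are a normal conditional expectation $E\colon B'\to A$ and a constant $\lambda$ with $x\le\lambda E(x)$ for all $x\ge0$. In that case its dual is $\overline H$.
\end{itemize}

Each of the next two lemmas drives one half of Theorem~\ref{thm-main}.

\begin{lemma}\label{lem-mult}
Let $A_1$, $A_2$, and $B$ be factors, let $A=A_1\otimes A_2$, and let $H$ be a nonzero dualizable $A$-$B$-bimodule. Suppose that the commutant $A_2'$ on $H$ is generated by the actions of $A_1$ and $B$. Then the $L^2A_1$-isotypic part of the $A_1$-$A_1$-bimodule $H\bx_B\overline H$ is isomorphic, as an $A$-$A$-bimodule, to $L^2A_1\otimes L^2A_2$.
\end{lemma}

\begin{proof}
Since $L^2A_1$ is an irreducible bimodule, the isotypic part is $L^2A_1\otimes K_0$ for some $A_2$-$A_2$-bimodule $K_0$, a priori possibly zero. Naturally in an $A_2$-$A_2$-bimodule $K$, we have
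\begin{align*}
\Hom_{A_2,A_2}(K,K_0)
&\cong\Hom_{A,A}(L^2A_1\otimes K,\;H\bx_B\overline H)\\
&\cong\Hom_{A,B}(K\bx_{A_2}H,\;H)\\
&=\Hom_{A_2,(A_2')^\op}(K\bx_{A_2}H,\;H)\\
&\cong\Hom_{A_2,A_2}(K,L^2A_2).
\end{align*}
The second line is Frobenius reciprocity for $H$, followed by~\eqref{eq-fubini}. The third holds because $A_2'$ acts normally on both spaces and is generated by $A_1$ and $B$. The fourth holds because $H$ is an invertible $A_2$-$(A_2')^\op$-bimodule. The Yoneda lemma gives $K_0\cong L^2A_2$, and polar decomposition makes the isomorphism unitary.
\end{proof}

The second lemma is the Pimsner--Popa inequality. We include the proof because we need it for algebras with arbitrary centers.

\begin{lemma}\label{lem-pp}
Let ${}_AH_B$ be a dualizable bimodule, with left action $\rho\colon A\to B'$. There is a normal positive $A$-bimodular map $\Phi\colon B'\to A$ such that $x\le\rho(\Phi(x))$ for all $x\ge0$.
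\end{lemma}

\begin{proof}
Take bimodule maps $r\colon L^2A\to H\bx_BK$ and $s\colon K\bx_AH\to L^2B$ with $(1\bx s)(r\bx1)=1_H$. Put $\Phi(x)=\|s\|^2\,r^*(x\bx1)r$. This operator on $L^2A$ commutes with the right action, so it lies in $A$. For $y\in B'$ we have $y=(1\bx s)(y\bx1\bx1)(r\bx1)$, and therefore $y^*y\le\rho(\Phi(y^*y))$.
\end{proof}

\subsection*{Conformal nets}
A conformal net $\cN$ is a continuous functor from oriented intervals to algebras that satisfies isotony, locality, (strong) additivity, the split property, inner covariance, and the vacuum sector axiom; see \cite{bdh} or \cite[Definition~1.1]{I}. On a finite disjoint union of intervals, we let $\cN$ take the tensor product of its values on the components. By the split property, this is functorial for orientation-preserving embeddings. Whenever we glue 1-manifolds, they carry metrics and we smooth the result by arc length.

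For every net, the axioms provide the following \cite[Corollary~1.16, Definition~1.17]{I}.
\begin{itemize}
\item[(V)] Each circle $S$ has a \emph{vacuum sector} $H_0(S)=H_0(S,\cN)$, a Hilbert space with compatible actions of $\cN(I)$ for all intervals $I\subset S$. If $j$ is an orientation-reversing involution of $S$ fixing $\partial I$, then $H_0(S)\cong L^2\cN(I)$. Here $\cN(I)$ acts on the left, and the algebra of the complementary interval $I^c$ acts on the right through $j$.
\end{itemize}
For a disjoint union of circles, $H_0$ denotes the tensor product over the components. We recall from \cite[\S1]{I} three direct consequences.
\begin{itemize}
\item[(V1)] \emph{Haag duality.} The algebras $\cN(I)$ and $\cN(I^c)$ act faithfully on $H_0(S)$ and are each other's commutants. Moreover, the modular conjugation identifies $\overline{H_0(S)}$ with the vacuum sector of the oppositely oriented circle.
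\item[(V2)] \emph{Gluing.} If an interval $J$ lies in circles $S$ and $T$ with opposite orientations, then $H_0(S)\bx_{\cN(J)}H_0(T)$ is the vacuum sector of the circle formed by the two remaining arcs. Indeed, apply (V) with $j$ isometric near $\partial J$, so that the first factor becomes $L^2\cN(J)$.
\item[(V3)] \emph{The center.} By (V1) and additivity, the center of $\cN(I)$ is the commutant on $H_0(S)$ of all the local algebras. It is fixed by orientation-preserving diffeomorphisms because of inner covariance, and by reflections because of (V). Thus all the algebras $\cN(I)$ share one center $Z$, and each projection $z\in Z$ cuts out a direct summand $z\cN$.
\end{itemize}

The net is \emph{irreducible} if $Z=\CC$. Cut a circle $S$ into four consecutive intervals $K_1,G_1,K_2,G_2$, and put $G=G_1\sqcup G_2$. An irreducible net has \emph{finite $\mu$-index} if the \emph{two-interval bimodule}
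\[
{}_{\cN(K_1\sqcup K_2)}\,H_0(S)\,{}_{\cN(G)^\op}
\]
is dualizable. All such subdivided circles are diffeomorphic, so the choice does not matter.

Now let $T$ be a second circle that contains $G$ with the opposite orientation. Call its other two arcs $L_1$ and $L_2$, numbered so that $C_1=K_1\cup L_1$ and $C_2=K_2\cup L_2$ are circles. The \emph{annulus} is the Hilbert space
\[
X=H_0(S)\bx_{\cN(G)^\op}H_0(T).
\]
We regard $X$ and $H_0(C_i)$ simply as modules for the algebras of the arcs $K_i$ and $L_i$.

\begin{proposition}\label{prop-annulus}
Let $\cN$ be a finite net with irreducible summands $\cN_k$. The $H_0(C_1,\cN_k)$-isotypic part of $X$ is $H_0(C_1,\cN_k)\otimes H_0(C_2,\cN_k)$.
\end{proposition}

\begin{proof}
The vacuum sectors of the different $\cN_k$ are supported on orthogonal central summands of $\cN(G)$. Hence $X$ is the direct sum of the annuli of the $\cN_k$, and we may assume that $\cN$ is irreducible. Choose an orientation-reversing diffeomorphism $S\to T$ that is the identity on $G$ and an isometry near $G$. By (V1) it identifies $H_0(T)$ with the conjugate of $H=H_0(S)$. It also induces reflections of the circles $C_i$, which identify $H_0(C_i)$ with $L^2A_i$ for $A_i=\cN(K_i)$. By Haag duality and additivity, $A_2'$ is generated by $A_1$ and $\cN(G)$. Now apply Lemma~\ref{lem-mult}.
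\end{proof}

\subsection*{Defects and sectors}
We recall the definitions from \cite{bdh,III}. A \emph{defect} between two nets extends them from white and black intervals to bicolored intervals $I=I_w\cup I_b$, which carry a local coordinate at the color change. It satisfies isotony, locality, additivity, and a vacuum sector axiom. A defect from the trivial net $\CC$ to itself is just an algebra.

Color the left half of $S^1$ white and the right half black, and write $S^1_\pm$ for the upper and lower halves. A \emph{sector} $H\colon\cD_1\To\cD_2$ is a Hilbert space with compatible actions of the algebras of the bicolored subintervals of $S^1$, using $\cD_1$ at $i$ and $\cD_2$ at $-i$. Intervals with disjoint interiors have commuting actions. Reflection in the real axis makes $H$ a $\cD_1(S^1_+)$-$\cD_2(S^1_+)$-bimodule, its \emph{underlying bimodule}. Vertical composition is Connes fusion of underlying bimodules, with identities $1_\cD=L^2\cD(S^1_+)$.

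Horizontal composition over a net $\cM$ is written from left to right. On sectors it is $H\bx_\cM K=H\bx_{\cM(J)}K$, where $J$ is a fixed black interval of the first circle, glued to its mirror image in the second. The two $\cM$-colored arcs that remain become the color-change points of the composite. On defects, $(\cD\fus\cF)(I)$ is the algebra generated on $1_\cD\bx_\cM1_\cF$ by $\cD(I^+)$ and $\cF({}^+I)$. Here $I^+$ is $I_w$ continued through the color change as far as $J$, and ${}^+I$ is obtained in the same way from $I_b$. This algebra acts through the same generators on horizontal composites of other sectors, and the associator of $\fus$ is the identity on generators. Over the trivial net, both compositions are tensor products. (This is the definition of $\fus$ in~\cite{III}. For the variant in~\cite{bdh}, see Remark~\ref{rem-fiber}.)

\begin{lemma}\label{lem-sector}
If the underlying bimodule of a sector $H$ is invertible, or is dualizable with dual $\overline H$, then the sector is invertible, or has a two-sided adjoint, respectively.
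\end{lemma}

\begin{proof}
Let $j$ be the reflection in the real axis. The formula $a\bar\xi=\overline{j_*(a)^*\xi}$ makes $\overline H$ a sector whose underlying bimodule is the conjugate bimodule. By additivity, any map of underlying bimodules is a map of sectors. This applies to the units and counits.
\end{proof}

All the defects that we construct come from 1-manifolds. For a finite set $P$ of oriented points, let $\cN^P$ be the net $I\mapsto\cN(P\times I)$. It is a tensor product of copies of $\cN$ and $\cN^\op$.

\begin{definition}
Let $W$ be an oriented metric 1-dimensional bordism from $P_1$ to $P_2$ with no closed components. Arcs that join $P_1$ to $P_2$ may have length zero. The defect $\cD_W\colon\cN^{P_1}\to\cN^{P_2}$ is given on a genuinely bicolored interval by
\[
\cD_W(I)=\cN(I_W),\qquad I_W=(P_1\times I_w)\cup W\cup(P_2\times I_b),
\]
where $I_W$ is oriented compatibly with $I$. Given two such bordisms $W_1,W_2$ from $P_1$ to $P_2$, form a closed 1-manifold from $P_1\times S^1_w$ and $P_2\times S^1_b$ by inserting $W_1$ at $i$ and $W_2$ at $-i$. Its vacuum sector is a sector $V(W_1,W_2)\colon\cD_{W_1}\To\cD_{W_2}$.
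\end{definition}

Isotony, locality, and additivity for $\cD_W$ are inherited from $\cN$. The vacuum sector axiom holds because $L^2\cD_W(I)$ is the vacuum sector of the double of $I_W$. For the same reason, $V(W,W)$ is the identity sector. Bordisms of length zero give the identity defects, and disjoint unions give tensor products.

\begin{lemma}\label{lem-bord}
Let $\cN$ be any conformal net.
\begin{enumerate}
\item If the composite bordism $W_1\cup W_2$ has no closed components, then $\cD_{W_1}\fus\cD_{W_2}\cong\cD_W$, where $W$ is $W_1\cup W_2$ with a segment inserted at each junction. The isomorphism is the identity on generators.
\item If $W_1$ and $W_2$ are single arcs with the same source and target, then $V(W_1,W_2)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two identity sectors are tensor products of vacuum sectors, with one circle for each arc of $W_1$ or $W_2$. Their horizontal composite glues these circles along one interval for each junction. By hypothesis, the graph of circles and gluing intervals is a forest. If it has an edge, then some circle meets exactly one gluing interval. By~\eqref{eq-fubini} we may fuse that circle first, and by (V2) it merges with its neighbor. This leaves a fusion of the same form with one interval fewer. By induction, the composite is the vacuum sector of a 1-manifold with one circle for each arc of $W$. The manifold $I_W$ meets each circle in one interval. So $\cN(I_W)$ acts faithfully, and by additivity it is the algebra generated by $\cD_{W_1}(I^+)$ and $\cD_{W_2}({}^+I)$.

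(2) This follows from Haag duality and Lemma~\ref{lem-sector}.
\end{proof}

\section{Dualizable nets}

\subsection*{Duals and adjoints}
Let $P$ be a pair of oppositely oriented points, in either order, and put $\cM=\cN^P$. Write $\supset$ for an arc from $P$ to $\emptyset$, write $\subset$ for its mirror image, and set
\[
\cE=\cD_{\supset}\colon\cM\to\CC,\qquad\cE^\dag=\cD_{\subset}\colon\CC\to\cM .
\]
The \emph{evaluation} is $\cE$ for $P=(+,-)$, and the \emph{coevaluation} is $\cE^\dag$ for $P=(-,+)$. By Lemma~\ref{lem-bord}(1), each of the two duality composites is the defect of a single S-shaped arc. By Lemma~\ref{lem-bord}(2), it is equivalent to the identity. So $\cN^\op$ is dual to $\cN$, for every net $\cN$.

Adjunctions between defects live in the homotopy bicategory, whose 2-morphisms are isomorphism classes of sectors. The following standard observation spares us from identifying its unitors.

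\begin{lemma}\label{lem-formal}
In a bicategory, let $\eta\colon1\To ef$ and $\eps\colon fe\To1$ be 2-morphisms whose zigzags $\alpha=(e\eps)\circ(\eta e)$ and $\beta=(\eps f)\circ(f\eta)$ are invertible. Then $\eta$ is the unit of an adjunction whose counit differs from $\eps$ by an invertible 2-morphism.
\end{lemma}

\begin{proof}
By the interchange law, $\eps\circ(f\alpha)=\eps\circ(\beta e)$, and $f\alpha$ commutes with $\beta e$. Hence $\eps\circ(f\alpha^{-1})=\eps\circ(\beta^{-1}e)$. With this as the counit, the zigzags are $\alpha\alpha^{-1}$ and $\beta\beta^{-1}$.
\end{proof}

Both halves of the proof concern the same zigzag. Let $\cF\colon\CC\to\cM$ be a defect, and let $\eta\colon1_\cM\To\cE\fus\cF$ and $\eps\colon\cF\fus\cE\To1_\CC$ be sectors. The defect $\cE\fus\cF$ is a tensor product, and $\eps$ is a left module over the algebra $Q=(\cF\fus\cE)(S^1_+)$. The zigzag
\[
1_\cM\fus\cE\;\To\;(\cE\fus\cF)\fus\cE\;\cong\;\cE\fus(\cF\fus\cE)\;\To\;\cE
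\]
has, by~\eqref{eq-fubini}, the underlying bimodule
\begin{equation}\label{eq-zigzag}
(\eta\bx_\cM1_\cE)\bx_{\cE(S^1_+)\otimes Q}\bigl(L^2\cE(S^1_+)\otimes\eps\bigr)\;\cong\;(\eta\bx_\cM1_\cE)\bx_Q\eps .
\end{equation}
On the right-hand side, the target algebra $\cE(S^1_-)$ acts through $\eta$. All of this is defined for an arbitrary net.

\subsection*{Finite nets are dualizable}

\begin{theorem}\label{thm-if}
If $\cN$ is finite, then $\cE^\dag$ is a two-sided adjoint of $\cE$, and the units and counits of both adjunctions have two-sided adjoints.
\end{theorem}

\begin{proof}
Let $\cN_1,\dots,\cN_n$ be the irreducible summands of $\cN$.

\emph{The saddle.} Let $\Sigma=V(1_P,\,{\supset}\,{\subset})\colon1_\cM\To\cE\fus\cE^\dag$, where $1_P$ is the bordism of length zero. This is the vacuum sector of one circle, on which the two arcs lying over $S^1_+$ alternate with the two arcs lying over $S^1_-$. Its underlying bimodule is therefore the direct sum of the two-interval bimodules of the $\cN_k$. By (F) and Lemma~\ref{lem-sector}, $\overline\Sigma$ is a two-sided adjoint of $\Sigma$.

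\emph{The disc.} The space $1_{\cE^\dag}\bx_\cM1_\cE$ is an annulus, glued along $G=P\times J$. By definition, $Q=\cE^\dag\fus\cE$ is the algebra generated on it by the two arcs of the upper boundary circle $C$. By Proposition~\ref{prop-annulus}, each $\Delta_k=H_0(C,\cN_k)$ occurs in this annulus, so it is a normal $Q$-module. We obtain a sector
\[
\Delta=\Delta_1\oplus\dots\oplus\Delta_n\colon\cE^\dag\fus\cE\To1_\CC .
\]
The module $\Delta_k$ is irreducible, so $B(\Delta_k)$ is a direct summand of $Q$, and $\Delta_k$ is an invertible bimodule between this summand and $\CC$. This has two consequences. First, each $\Delta_k$, and hence $\Delta$, has its conjugate as a two-sided adjoint. Second, for any right $Q$-module $X$, the fusion $X\bx_Q\Delta_k$ is the multiplicity space of $\overline{\Delta_k}$ in $X$.

\emph{The zigzags.} Take $\eta=\Sigma$ and $\eps=\Delta$ in~\eqref{eq-zigzag}. The space $X=\Sigma\bx_\cM1_\cE$ is again an annulus glued along $P\times J$. Its four arcs are as follows.
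\begin{itemize}
\item In the circle of $\Sigma$, the arc $K_1$ runs through the lower $\subset$. The arc $K_2$ runs through both strands over $i$ and through the lower $\supset$.
\item In the circle of $1_\cE$, the arc $L_1$ runs through the lower $\supset$, and the arc $L_2$ runs through the upper $\supset$.
\end{itemize}
The right action of $Q$ is generated by the arcs of $C_1=K_1\cup L_1$, which is the reflection of $C$. So $\overline{\Delta_k}\cong H_0(C_1,\cN_k)$ by (V1), and Proposition~\ref{prop-annulus} gives
\[
X\bx_Q\Delta\;\cong\;\bigoplus_kH_0(C_2,\cN_k)\;=\;H_0(C_2,\cN),
\]
equivariantly for $\cN(K_2)$ and $\cN(L_2)$.

The parts of $C_2$ lying over the upper and lower half-circles are two complementary intervals. The algebra of the lower one is $\cE(S^1_-)$. The algebra of the upper one is $(1_\cM\fus\cE)(S^1_+)$, by Lemma~\ref{lem-bord}(1). Both are generated by subalgebras of $\cN(K_2)$ and $\cN(L_2)$, so they act on $H_0(C_2)$ in the standard way. By Haag duality and Lemma~\ref{lem-sector}, the zigzag is invertible.

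Exchanging left and right in this computation shows that the other zigzag, $(1_{\cE^\dag}\bx_\cM\Sigma)\bx_Q\Delta$, is invertible. Lemma~\ref{lem-formal} now gives an adjunction with unit $\Sigma$. Its counit is $\Delta$ composed with an invertible sector, so it too has a two-sided adjoint. Exchanging top and bottom replaces $\Sigma$ and $\Delta$ by $\overline\Sigma$ and $\overline\Delta$, and gives the adjunction on the other side.
\end{proof}

\subsection*{Dualizable nets are finite}

\begin{theorem}\label{thm-onlyif}
Let $\cN$ be any conformal net. Suppose there are a defect $\cF\colon\CC\to\cM$ and sectors $\eta\colon1_\cM\To\cE\fus\cF$ and $\eps\colon\cF\fus\cE\To1_\CC$, with dualizable underlying bimodules, such that the zigzag~\eqref{eq-zigzag} is invertible. Then $\cN$ is finite.
\end{theorem}

\begin{proof}
\emph{The center acts faithfully on $\eta$ and $\eps$.} Let $z\in Z$ be a nonzero projection. The central element $z\otimes1$ of $\cM$ maps to $z$ in the algebra $\cE(I)=\cN(I_\supset)$ of any genuinely bicolored interval. The upper defect of $\eta$ is $1_\cM$, so $z\otimes1$ acts on $\eta$ in the same way from white and from black intervals. Thus $z\in\cE(S^1_-)$ and $z\otimes1\in\cM(J)$ act on $\eta$ by the same operator. Moreover, $z\in\cE({}^+I)$ is central in $Q$, because it commutes with both sets of generators. Central elements can be moved across a Connes fusion. So on $(\eta\bx_\cM1_\cE)\bx_Q\eps$ we have
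\[
z\bx1\bx1=1\bx z\bx1=1\bx1\bx z .
\]
The algebra $\cE(S^1_-)$ acts faithfully on this invertible bimodule. Hence $z\eta\ne0$ and $z\eps\ne0$.

\emph{The disc bounds the center.} Apply Lemma~\ref{lem-pp} to $\eps$, viewed as a $\CC$-$Q^\op$-bimodule. We get a positive functional $\Phi$ on the commutant of $Q$, with $\Phi(p)\ge1$ for each nonzero projection $p$. Since $Z$ embeds in this commutant, a family of orthogonal nonzero projections in $Z$ has at most $\Phi(1)$ members. So $Z$ is finite-dimensional, and $\cN$ is a finite sum of irreducible nets $z\cN$.

\emph{The saddle bounds the index.} We first move the upper half-circle into the white region. Choose an interval $T\subset S^1\setminus\{-i\}$ whose interior contains $S^1_+$. Choose a diffeomorphism of $T$, equal to the identity near $\partial T$, that carries $S^1_+$ to a white interval $L$. Write $T=T_0\cup L\cup T_1$ as a union of consecutive intervals, with $T_0$ white and $i\in T_1$.

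By inner covariance, a unitary $u\in\cM(T)$ implements the diffeomorphism. On $\eta$ it commutes with $(\cE\fus\cF)(T^c)=\cE(T^c)\otimes\cF(T^c)$. Conjugating both actions by $u$ therefore makes $\eta$ a dualizable bimodule with left algebra $\cM(L)$. By additivity, the image of its right algebra is
\[
R=\cE(U)\vee\cF(T^c)\vee\cM(T_1),\qquad U=T^c\cup T_0 .
\]
Let $\Phi\colon R'\to\cM(L)$ be the map given by Lemma~\ref{lem-pp}.

The interval $(U\cup L)_\supset$ consists of three consecutive intervals $K_1,G_1,K_2$, where $G_1=U_\supset$ and $K_1\sqcup K_2=P\times L$. Fix a minimal projection $z\in Z$, and consider
\[
A=z\cN(K_1)\otimes z\cN(K_2)\;\subset\;\widehat A=z\cN(K_1\cup G_1\cup K_2)\cap z\cN(G_1)' .
\]
Complete the three intervals to a circle with a fourth interval $G_2$. By Haag duality, $\widehat A$ is the commutant of $z\cN(G_1)\otimes z\cN(G_2)$ on the vacuum sector of $z\cN$. So $\widehat A$ is a factor, and $A\subset\widehat A$ is the inclusion attached to the two-interval bimodule of $z\cN$.

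As a subalgebra of $z\cE(U\cup L)$, the factor $\widehat A$ acts on $\eta$ with unit $z$. The action is faithful because $z\eta\ne0$. It commutes with $\cE(U)$ by definition, with $\cF(T^c)$ because $\cE\fus\cF$ is a tensor product, and with $\cM(T_1)$ by locality. Hence $\widehat A\subset R'$.

By bimodularity, $\Phi$ maps $\widehat A$ into $(z\otimes z)\cM(L)=A$, and it sends the unit of $\widehat A$ to a central element of $A$, that is, to a scalar $\lambda$. By faithfulness, $x\le\Phi(x)$ for all positive $x\in\widehat A$, and in particular $\lambda\ge1$. So $E=\lambda^{-1}\Phi|_{\widehat A}$ is a normal conditional expectation onto $A$ with $x\le\lambda E(x)$. By (F), the net $z\cN$ has finite $\mu$-index.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm-main}}
Suppose that $\cN$ is finite. It has the dual $\cN^\op$. By Theorem~\ref{thm-if}, applied to both orderings of $P$, the evaluation and coevaluation have two-sided adjoints, and so do the resulting units and counits. Every chain of iterated adjoints can thus be continued periodically, and $\cN$ is dualizable.

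Conversely, suppose that $\cN$ is dualizable. Duals are unique up to equivalence, so the evaluation $\cE$ has adjoints on both sides, with dualizable units and counits. One of these adjunctions has the form considered in Theorem~\ref{thm-onlyif}. Its zigzag is a composite of unitors and so is invertible. Vertical composition is Connes fusion, so its unit and counit have dualizable underlying bimodules. Hence $\cN$ is finite. \qed

\subsection*{Fiber products and examples}

\begin{remark}\label{rem-fiber}
In~\cite{bdh}, defects are composed by a fiber product of algebras. For the defects $\cD_W$, this replaces the algebra generated by a part of the glued boundary with the commutant of the complementary part. The proof is unaffected. In Lemma~\ref{lem-bord} the two algebras agree by Haag duality. In Theorem~\ref{thm-if}, the algebra $Q$ is replaced by the commutant $\widetilde Q\supseteq Q$ of the lower boundary circle. Proposition~\ref{prop-annulus}, applied to each boundary circle in turn, shows that their $k$th vacuum-isotypic parts coincide. So the summand $B(\Delta_k)$ of $Q$ is also a summand of $\widetilde Q$, and only these summands enter the proof. In Theorem~\ref{thm-onlyif} we used only that $Z$ acts through the center of $Q$, which is equally true for the fiber product.
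\end{remark}

\begin{example}
The loop group nets of $SU(n)$ at positive level are finite~\cite{wass,xu}, as is the Moonshine net~\cite{kl}. Theorem~\ref{thm-main} and Corollary~\ref{cor-tft} apply to them. In contrast, an infinite direct sum of copies of the trivial net is not dualizable, although each summand has $\mu$-index $1$. The proof of Theorem~\ref{thm-onlyif} locates the obstruction in the disc.
\end{example}

\end{document}
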